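\documentclass[12pt,leqno]{article}
\usepackage{amsmath,amssymb,amsthm}

\swapnumbers
\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\para}[1]{\par\medskip\refstepcounter{theorem}\noindent
  ({\bf\thetheorem}) {\bfseries\itshape #1}.\ }
\newcommand{\fp}{\mathfrak p}
\newcommand{\fq}{\mathfrak q}
\newcommand{\fm}{\mathfrak m}
\newcommand{\fa}{\mathfrak a}
\newcommand{\cA}{\mathcal A}
\newcommand{\cC}{\mathcal C}
\newcommand{\cE}{\mathcal E}
\newcommand{\cF}{\mathcal F}
\newcommand{\cG}{\mathcal G}
\newcommand{\cL}{\mathcal L}
\newcommand{\cO}{\mathcal O}
\newcommand{\cT}{\mathcal T}
\newcommand{\w}{\mathbf w}

\begin{document}

\title{The maximal number of compatibly-split subschemes}
\author{Claude}
\date{Autonomous unpublished manuscript}
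\maketitle

\section{Introduction}

Fix a separated scheme $X$ of finite type over an algebraically closed field
$k$ of characteristic $p>0$, together with a Frobenius splitting $\sigma$
(cf.\ [BK, Section 1.1]). By Kumar--Mehta [KM] and Schwede [S], only finitely
many closed subschemes are compatible with $\sigma$. Our main theorem says how
many there can be. Let $M(n)$ be the Dedekind number, i.e., the number of
antichains of subsets of $\{1,\dots,n\}$. It is also the number of squarefree
monomial ideals in $n$ variables, including $(0)$ and $(1)$.

\begin{theorem}\label{main}
There is an absolute constant $n_0$ such that the following hold for all
$n\ge n_0$.

{\rm(a)} If $\cO_{X,x}$ has embedding dimension at most $n$ at a closed point
$x$, then it has at most $M(n)$ compatibly-split ideals. Equality holds if and
only if $\cO_{X,x}$ is regular of dimension $n$ and these ideals are the
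squarefree monomial ideals in some regular system of parameters.

{\rm(b)} Let $X$ be connected and projective, with an ample line bundle $L$
whose section ring $\bigoplus_{m\ge0}H^0(X,L^m)$ is generated by $n$
homogeneous elements. Then $X$ has at most $M(n)-1$ compatibly-split closed
subschemes, counting $\emptyset$ and $X$. Equality holds if and only if
$(X,L)\simeq(\mathbb P^{n-1},\cO(1))$ and these subschemes are the unions of
coordinate subspaces in some coordinates.
\end{theorem}

The standard monomial splitting [BK, Example 1.1.5] attains both bounds, for
every $p$. Schwede and Tucker [ST] found the sharp bound $2^n$ for the number
of compatible \emph{prime} ideals in (a). This gives $2^{2^n}$ for the number
of all compatible ideals, whereas
$\log_2M(n)\sim\binom{n}{\lfloor n/2\rfloor}$ by [Kl]. We have not computed
$n_0$, and we do not know whether the theorem holds for all $n$.

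\section{Proof of Theorem 1.1}

The commutative algebra is contained in Propositions \ref{words} and
\ref{match}, which hold for every $n$. The rest of the proof counts antichains
in the poset of compatible primes.

\para{Notation}\label{setup}
Let $(A,\fm)$ be a regular local ring of dimension $n$. Let $\cL$ be a finite
set of radical ideals which contains $0$ and $A$ and is closed under sums,
intersections and passage to minimal primes. Let $P$ be the set of irreducible
closed subsets $W\subset\operatorname{Spec}A$ whose ideal $\fp_W$ is in $\cL$,
ordered by inclusion. The \emph{level} of $W$ is $d(W)=\dim W$, and $P_j$ is
the set of elements of level $j$. Since $\sum_W\fp_W\ne A$, the poset $P$ has
a least element. We write $\alpha(D)$ for the number of antichains
(equivalently, of down-sets) of a poset $D$. Thus $|\cL|=\alpha(P)$.

Put $\fq_W=\bigcap_{Z\not\ge W}\fp_Z$. Then $\fq_W\subset\fp_Z$ if and only if
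$Z\not\ge W$. In particular $\fq_Z$ generates the unit ideal of
$A_Z:=A_{\fp_Z}$. A member of $\cL$ is determined by the $\fp_Z$ containing
it, so
\begin{equation}\label{ideals}
\fq_V\cap\fq_Z=\sum_{W\ge V,Z}\fq_W,\quad
\fp_Z\cap\fq_Z=\sum_{W>Z}\fq_W,\quad
\bigcap_{d(Z)\le b}\fp_Z=\sum_{d(W)>b}\fq_W .
\end{equation}
A \emph{word} $w$ is a sequence of distinct letters from $\{1,\dots,n\}$, and
$|w|$ is its length.

\begin{proposition}\label{words}
There is a map $\pi$ from words to $P$, sending the empty word to the least
element, such that:

{\rm(a)} $d(\pi(w))\ge|w|$;

{\rm(b)} $\pi(w)\le\pi(wj)$ and $\pi(wj)\le\pi(wij)$, whenever these are
words;

{\rm(c)} if $\pi(w)\le W$, then $\pi(wj)\le W$ for at least $d(W)-|w|$
letters $j$.
\end{proposition}

\begin{proof}
For each word $w$, with $Z=\pi(w)$, we define the $\pi(wj)$ so that the
following holds. For $n-d(Z)$ letters $j$ we have $\pi(wj)>Z$, and these
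letters index a regular system of parameters $x_j\in\fq_{\pi(wj)}A_Z$ of
$A_Z$. For the other $d(Z)-|w|$ letters not in $w$, we have $\pi(wj)=Z$.

This gives (a) for each $wj$, and the first part of (b). It also gives (c).
Indeed, the $x_j$ with $\pi(wj)\not\le W$ lie in $\fp_WA_Z$, so there are at
most $n-d(W)$ of them.

Given these data for $w$, we construct them for $wi$. Put $Z'=\pi(wi)$. The
$x_j$ with $\pi(wj)\not\le Z'$ lie in $\fp_{Z'}A_Z$. They form a regular
sequence with regular quotient, so they are part of a regular system of
parameters of $A_{Z'}$. Complete this system, indexing the new parameters by
further letters not in $wi$. There are enough letters, since
$d(Z')\ge|w|+1$. By \eqref{ideals}, each parameter is a sum of elements of
ideals $\fq_WA_{Z'}$ with $W>Z'$, and for an old parameter $x_j$ we need only
those $W\ge\pi(wj)$. Expand the exterior product of the parameters in the
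cotangent space. Some term is nonzero, so we can replace each parameter by one
of its summands. Let $\pi(wij)$ be the corresponding $W$, and put
$\pi(wij)=Z'$ for the remaining letters. In all cases $\pi(wj)\le\pi(wij)$.

The same construction, with no old parameters, treats the empty word.
\end{proof}

\para{Coordinate elements}\label{coord}
A \emph{word of $W$} is a word $w$ with $|w|=d(W)$ and $\pi(w)\le W$, so that
$\pi(w)=W$. Let $\mu(W)\,d(W)!$ be the number of these words. Clearly
$\sum_{W\in P_j}\mu(W)\le\binom nj$.

If $\pi(u)\le W$, put $V_u(W)=\{j:\pi(uj)\le W\}$. By (b),
$V_{ui}(W)\subset V_u(W)\setminus\{i\}$. Call $u$ \emph{tight} for $W$ if
$|V_u(W)|=d(W)-|u|$. In that case, by (c), the extensions $w$ of $u$ with
$\pi(w)\le W$ are exactly those whose new letters lie in $V_u(W)$, and all of
them are tight.

Let $d=d(W)$. Starting at the empty word and choosing $d-|u|$ letters of
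$V_u(W)$ at each node $u$, we fix a tree $\cT_W$. Its $d!$ leaves are words of
$W$, so $\mu(W)\ge1$. Suppose that a fraction $\phi$ of its nodes of length
$r<d$ are not tight. Then at least that fraction are not tight in each length
$j\le r$. Each such node of length $j$ gives at least $(d-j-1)!$ words of $W$
which leave the tree at that node. Hence
\begin{equation}\label{tight}
\mu(W)-1\ge\phi\,(r+1)/d .
\end{equation}

Call $W$ a \emph{coordinate element} if the empty word is tight for it, and
then write $W=[S]$ with $S=V_\emptyset(W)$. By \eqref{tight}, every other
element has $\mu(W)\ge1+1/n$. We have $\pi(w)\le[S]$ if and only if all
letters of $w$ lie in $S$. Thus $\pi(w)=[S]$ for every ordering $w$ of $S$,
and $[S]\le[S']$ if and only if $S\subset S'$. We therefore identify the
coordinate elements with a family $\Gamma$ of subsets of $\{1,\dots,n\}$.

The family $\Gamma$ is closed under intersection. Indeed, if $w$ is an
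ordering of $S\cap S'$, then $V_\emptyset(\pi(w))\subset S\cap S'$ and
$d(\pi(w))\ge|S\cap S'|$, so $\pi(w)=[S\cap S']$.

Put $\Gamma_j=\Gamma\cap P_j$ and $\delta_j=\binom nj-|\Gamma_j|$. Suppose
that $\delta_b=0$ for some $b<n$. Then $\delta_j=0$ and $P_j=\Gamma_j$ for all
$j\le b$. The least element is the closed point, so the parameters
$x_1,\dots,x_n$ attached to the empty word generate $\fm$. Comparing heights,
$\fp_{[S]}=(x_j:j\notin S)$. In particular, if $\delta_{n-1}=0$, then $\cL$
consists of the squarefree monomial ideals. Our aim is to show that otherwise
$\alpha(P)<M(n)$.

\begin{proposition}\label{match}
Assume that $b<n$ and $\delta_b=0$. For each $W$ with $d(W)>b$ there is a
$(b+1)$-set $U(W)$ all of whose proper subsets are $\le W$. Moreover, the sets
$U(W)$ with $W\in P_{b+1}$ can be chosen distinct.
\end{proposition}

\begin{proof}
The ideal $\fa=\bigcap_{d(Z)\le b}\fp_Z$ is generated by the monomials
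$x_U=\prod_{j\in U}x_j$ with $|U|=b+1$. By Nakayama's lemma,
$E_W=\fa/(\fa\cap\fp_W+\fm\fa)$ is nonzero when $d(W)>b$.

Suppose that $S=U\setminus\{i\}$ is not $\le W$. The ideal $\fp_W+\fa$ is the
intersection of the $\fp_{[S']}$ with $S'\le W$ and $|S'|\le b$, so it
contains $x_S$. Hence $x_U=x_ix_S$ vanishes in $E_W$. Thus any $U$ with
$x_U\ne0$ in $E_W$ can serve as $U(W)$.

By \eqref{ideals}, for $W\in P_{b+1}$ the ideal $\fq_W$ maps onto $E_W$, and
it maps to zero in $E_{W'}$ for every other $W'\in P_{b+1}$. So
$\fa\to\bigoplus_{W\in P_{b+1}}E_W$ is surjective. Choose a nonzero linear
form $\ell_W$ on each $E_W$. The rows of the matrix $(\ell_W(x_U))_{W,U}$ are
then independent, and a nonzero term of a maximal minor gives distinct sets
$U(W)$.
\end{proof}

\para{A random chain}\label{chain}
From now on $n$ is large. Implied constants are absolute, and $c$ denotes a
positive absolute constant which may change from line to line. We work in one
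of two situations:
\begin{itemize}
\item[(I)] $b\in\{\lfloor n/2\rfloor,\lceil n/2\rceil\}$ and $Q=P$;
\item[(II)] $n/2\le b\le n-2$, $\delta_b=0$ and $Q=\bigcup_{j\ge b}P_j$.
\end{itemize}
Put $N=\binom nb$. The \emph{tied case} is (I) with $n$ odd. In that case the
level $b'=n-b$ also has $\binom n{b'}=N$. Every other level $j\ne b$ of $Q$
has $N/\binom nj\ge1+1/n$, and even $N/\binom nj\ge2$ if
$j\notin[n/4,3n/4]$. The sum of $\binom nj$ over the levels of $Q$ is
$O(\sqrt n\,N)$.

Let $\Omega$ be the set of all $b$-subsets of $\{1,\dots,n\}$. Two sets of the
same size are \emph{adjacent} if they differ by exchanging one letter. This
defines the Johnson graph, to which neighbours and distances refer unless we
say otherwise.

Let $\w$ be a uniformly random word of length $n$, and let $\w_j$ be its
prefix of length $j$. We say that $\w$ \emph{visits} $W\in P_j$ if
$\pi(\w_j)=W$. This has probability $\mu(W)/\binom nj$, and the visited
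elements form a chain. Give each $W\in Q$ of level $j$ an independent coin
with success probability $\binom nj/N$. Let $\cC$ be the chain of those $W$
whose coin succeeds and for which $\w_j$ is a leaf of $\cT_W$. For distinct
$Z,W\in Q$,
\begin{equation}\label{spread}
\Pr[W\in\cC]=1/N,\qquad \Pr[W\in\cC\mid Z\in\cC]\le2/n .
\end{equation}
For the second assertion we may assume by symmetry that $Z<W$, of levels
$j<l$. A node of length $j$ in $\cT_W$ extends to $(l-j)!$ leaves, so the
probability is at most
\[
\binom nl\Big/N\binom{n-j}{l-j}=\binom nj\Big/N\binom lj .
\]
Use the left side if $l<n/2$ and the right side otherwise.

\medskip
The next lemma shows that an antichain of nearly $N$ elements can be
approximately recovered from a very small sample.

\begin{lemma}\label{stable}
There is a map $\Phi$ from subsets of $Q$ to subsets of $Q$ with the following
property. Let $B\subset Q$ be an antichain with $|B|=N-s$. In the tied case
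assume that $|B\cap P_{b'}|\le N/2$. Put $H=\Omega\setminus B$. Then:

{\rm(a)} $|H|=O(n^2s)$, and $|H|\le2s$ if $b>3n/4$;

{\rm(b)} at most $2s$ members of $H\cap\Gamma$ have half or more of their
neighbours in $B$;

{\rm(c)} there is $T\subset B\setminus P_b$ with $|T|=O(s/\sqrt n)$ and
$|\Phi(T)\,\triangle\,B|=O(s)$.
\end{lemma}

\begin{proof}
Let $m$ be the probability that $\w$ visits no element of $B$. Since it visits
at most one,
\begin{equation}\label{slack}
s=Nm+\sum_{W\in B}\Bigl(\mu(W)N\Big/\binom n{d(W)}-1\Bigr),
\end{equation}
and all terms are nonnegative. Let $f_j(\w)$ be $1$ if $\w$ visits
$B\cap P_j$, and $0$ otherwise. Let $\tau_j$ exchange the letters in positions
$j$ and $j+1$.

Suppose that $f_j(\w)=0$ and $f_j(\tau_j\w)=1$. By Proposition \ref{words}(b),
some $Z\in B\cap P_j$ satisfies $\pi(\w_{j-1})\le Z\le\pi(\w_{j+1})$. As $B$
is an antichain, $\w$ visits no element of $B$. For the same reason, for a
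given $\w$ this cannot happen at two indices differing by $2$ or more. Hence
\begin{equation}\label{swap}
\Pr[f_j=0,\ f_j\tau_j=1]\le s/N,\qquad \sum_j\Pr[f_j\ne f_j\tau_j]\le4s/N .
\end{equation}
The sets underlying $\w_j$ and $(\tau_j\w)_j$ form a uniformly random oriented
edge of the Johnson graph. So the first inequality, with $j=b$, gives (b).

For (a), note that $|H|=s+|B\setminus\Gamma_b|$. If $b>3n/4$, each element of
$B\setminus\Gamma_b$ contributes at least $1$ to \eqref{slack}. In general each
contributes at least $1/n$, except for the elements of $F=B\cap\Gamma_{b'}$ in
the tied case. In that case, $\w$ visits a non-coordinate element of
$B\cap P_{b'}$ with probability at most $(n+1)s/N$, since such an element has
$\mu\le(n+1)(\mu-1)$. By \eqref{swap}, a random oriented edge therefore enters
$F$ with probability at most $(n+2)s/N$. The random walk on the Johnson graph
has spectral gap $n/(b(n-b))\ge4/n$ (cf.\ [DS]), and $|F|\le N/2$. So this
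probability is at least $2|F|/(nN)$, and $|F|=O(n^2s)$.

For (c), consider only levels $j\ne b$ of $Q$ in $[n/4,3n/4]$, and let $B^o$
be the part of $B$ in these levels. By \eqref{slack}, $B^o$ contains all but
at most $s$ elements of $B\setminus P_b$. By (a), $|B^o|=O(n^2s)$. Let
\[
\epsilon_j=\sum_{W\in B\cap P_j}(\mu(W)-1)\Big/\binom nj .
\]
This is the probability that $\w$ visits some $W\in B\cap P_j$ with $\w_j$ not
a leaf of $\cT_W$. By \eqref{slack}, $\sum_j\epsilon_j\le s/N$. By
\eqref{tight}, the probability that $\w$ visits some $W\in B\cap P_j$ with
$\w_{j-3}$ not tight for $W$ is at most $3\epsilon_j$. Thus
$\Pr[f_j\ne f_j\tau_r]\le6\epsilon_j$ for $r=j-2,j-1$, while $f_j=f_j\tau_r$
for $r>j$. Let $\beta_j$ exchange the blocks of positions $(j-2,j-1,j)$ and
$(j+1,j+2,j+3)$. It is a product of nine transpositions $\tau_r$ with
$|r-j|\le2$, so \eqref{swap} gives $\sum_j\Pr[f_j\ne f_j\beta_j]=O(s/N)$.

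For $Z,Z'$ in the same level $j$ under consideration, put
\[
\kappa(Z,Z')=\Pr\bigl[(\beta_j\w)_j\text{ is a leaf of }\cT_{Z'}\bigm|
\w_j\text{ is a leaf of }\cT_Z\bigr].
\]
Put $\kappa=0$ for all other pairs, and write
$\kappa(Z,T)=\sum_{Z'\in T}\kappa(Z,Z')$. The matrix $\kappa$ is symmetric,
with row sums at most $1$. Its entries are $O(n^{-3})$, because a node of
length $j-3$ of $\cT_{Z'}$ extends to only six leaves. The preceding estimates
give
\begin{equation}\label{leak}
\sum_{Z\notin B^o}\kappa(Z,B^o)\le\sum_{Z\in B^o}\bigl(1-\kappa(Z,B^o)\bigr)
=O(s).
\end{equation}

Let $q=n^{-5/2}$ and $\Phi_0(T)=\{Z:\kappa(Z,T)\ge q/2\}$. Choose $T$ by
keeping each element of $B^o$ independently with probability $q$. An element
$Z\notin B^o$ lies in $\Phi_0(T)$ with probability at most $2\kappa(Z,B^o)$.
By \eqref{leak}, all but $O(s)$ elements $Z\in B^o$ have
$\kappa(Z,B^o)\ge3/4$. By Chernoff's inequality, each of these lies outside
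$\Phi_0(T)$ with probability at most $e^{-c\sqrt n}$. Put
$E=\Phi_0(T)\,\triangle\,(B\setminus P_b)$. The expectation of
$\sqrt n\,|T|+|E|$ is thus $O(s)$, and we fix a $T$ for which this sum is
$O(s)$.

It remains to approximate $B\cap P_b$. For $v\in P_b$, let $\rho(v,D)$ be the
expectation of $|\cC\cap D|$ given $v\in\cC$. Define
\[
\Phi(T)=\Phi_0(T)\cup\{v\in P_b:\rho(v,\Phi_0(T))\le1/2\}.
\]
The number $\rho(v,B\setminus P_b)$ is $0$ if $v\in B$, and is
$1-\Pr[\cC\cap B=\emptyset\mid v\in\cC]$ otherwise. So every $v\in P_b$ in
$\Phi(T)\,\triangle\,B$ satisfies
$\rho(v,E)+\Pr[\cC\cap B=\emptyset\mid v\in\cC]\ge1/2$. The sum of the left
side over all $v\in P_b$ is at most $|E|+s$. This proves (c).
\end{proof}

Put $\psi=n^{0.7}$ and $\lambda=n^{0.1}$. Below, `comparable' means comparable
and distinct. A subset of $Q$ is \emph{sparse} if each of its elements is
comparable with at most $\psi$ of its elements. Given $Q'\subset Q$ and an
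antichain $I\subset Q'$, choose a sparse $D$ with $I\subset D\subset Q'$ and
$\alpha(D)$ as large as possible. Define $t$ by
\[
\alpha(D)=2^{N-t}.
\]
Remove from $D$ a maximal collection of disjoint comparable pairs, and let $B$
be the remaining antichain.

\begin{proposition}\label{container}
We have $0\le N-|B|\le7t$, and only $O(\psi t)$ elements of $B$ are comparable
with an element of $I$. In the tied case assume further that
$|B\cap P_{b'}|\le N/2$. Then there are $T_1,T_2,T_3\subset Q'$ and a set
$C\supset I$, with $C$ determined by $(Q',T_1,T_2,T_3)$, such that
\[
\log_2\alpha(C)+\lambda\bigl(|T_1|+|T_2|+|T_3|\bigr)\le N-3t/4 .
\]
Each element of a $T_i$ lies in $Q'\setminus P_b$ or is comparable with an
element of $Q'\setminus P_b$.
\end{proposition}

\begin{proof}
Let $\nu$ be the number of removed pairs. Then $D$ has at most $2\nu\psi$
comparable pairs. By \eqref{spread} and the Bonferroni inequality,
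$|D|\le N+4\nu\psi/n$. Also $\alpha(D)\le2^{|D|}(3/4)^\nu$. Hence $\nu\le3t$
and $|B|=|D|-2\nu\ge N-7t$. We have $|B|\le N$ by \eqref{spread}. An element
of $I$ which is comparable with an element of $B$ belongs to a removed pair.
This proves the first assertion.

Let $T_1$ be the set given by Lemma \ref{stable}(c), and start with
$B'=\Phi(T_1)\cap Q'$. As long as some $v\in I$ is comparable with more than
$2\psi$ elements of $B'$, put $v$ in $T_2$ and delete those elements from
$B'$. Each step deletes at most $\psi$ elements of $B$ and more than $\psi$
elements outside $B$. So $|T_2|=O(t/\psi)$, and at the end
$|B\setminus B'|=O(t)$. Let $C_0$ be the set of $v\in Q'$ comparable with at
most $2\psi$ elements of the final $B'$. It contains $I$ and is determined by
$(Q',T_1,T_2)$.

Let $\cE$ be the event that $\cC$ misses $B\cap B'$, so that
$\Pr[\cE]=O(t/N)$. For $v\in C_0\setminus B$, \eqref{spread} gives
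$\Pr[v\in\cC,\ \cE]\ge1/(2N)$. The event $\cE$ does not involve the coin of
$v$. So the sum of these probabilities over the $v\in C_0\setminus B$ of level
$j$ is at most $\Pr[\cE]\binom nj/N$. Summing over $j$, we get
$|C_0\setminus B|=O(\sqrt n\,t)$.

Fix a total order on $Q$, and start with $C=C_0$. As long as $C$ is not
sparse, take the first $v\in C$ comparable with more than $\psi$ elements of
$C$. If $v\in I$, put $v$ in $T_3$ and delete those elements. Otherwise delete
$v$. The final $C$ is determined by $C_0$ and $T_3$, is sparse, and contains
$I$. By the choice of $D$, and by counting deleted elements,
\[
\log_2\alpha(C)\le N-t,\qquad
\log_2\alpha(C)\le|C|\le N+O(\sqrt n\,t)-\psi|T_3| .
\]
Average these with weights $1-\lambda/\psi$ and $\lambda/\psi$ to get
$\log_2\alpha(C)+\lambda|T_3|\le N-t+O(n^{-0.1}t)$. Finally,
$\lambda(|T_1|+|T_2|)=O(n^{-0.4}t)$.
\end{proof}

\para{Shadows and clusters}\label{shadow}
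The \emph{shadow} $\partial v$ of $v\in Q\setminus P_b$ is the set of members
of $\Gamma_b$ comparable with $v$. Put $r(v)=|d(v)-b|$. A given $S\in\Gamma_b$
lies in $\partial v$ for at most $\binom br+\binom{n-b}r$ elements $v$ with
$r(v)=r$. Indeed, a lower element has at least $(b-r)!$ words in the letters
of $S$, and an upper element has at least $r!$ words extending a fixed
ordering of $S$.

Put $\Delta=\Omega\setminus\Gamma_b$, so that $|\Delta|=\delta_b$. Call
$S\in\Gamma_b$ \emph{interior} if it has no neighbour in $\Delta$. By a
\emph{ridge} of a $b$-set we mean a $(b-1)$-subset. Let $S\in\partial v$ be
interior and $r=r(v)$.
\begin{itemize}
\item If $v>S$, each ridge of $S$ lies in at least $r+1$ members of
$\partial v$. This is Proposition \ref{words}(c) for an ordering of the ridge.
\item If $v<S$, then $v$ is a coordinate element. Indeed, all subsets of $S$
are in $\Gamma$, which is closed under intersection, and the words of $v$ use
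only letters of $S$.
\end{itemize}
In both cases at least $n/3$ neighbours of $S$ lie in $\partial v$. (The
second case arises only in situation (I).)

Form a graph $\cG$ from the Johnson graph on $\Omega$ by adding a path through
$\partial v$ whenever $r(v)\le4$ and $\partial v$ is disconnected. Its degrees
are $O(n^4)$. For an antichain $J\subset Q\setminus P_b$, put
$\partial J=\bigcup_{v\in J}\partial v$. The \emph{weight} of $J$ is
$2^{-|\partial J|}$, and its \emph{clusters} are the components of
$\partial J$ in $\cG$. A subset of $\Gamma_b$ is \emph{small} if it has at
most $n^4$ members, all interior.

Suppose that $v\in J$ and that $\partial v$ meets a small cluster $K$. If
$d(v)=b-r$, then $K$ contains all $\binom{n-b+r}r$ sets of size $b$ containing
$v$. If $d(v)=b+r$, each ridge of a member of $\partial v\cap K$ lies in at
least $r+1$ members of $\partial v\cap K$. So, in the simplicial complex
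generated by $\partial v\cap K$, a face of size $j<b$ can be enlarged by one
letter in at least $b+r-j$ ways. Counting ordered faces shows that
$\partial v\cap K$ has at least $\binom{b+r}r$ members and
$\binom{b+r}{r+1}$ ridges. In either case $r\le4$, and hence
$\partial v\subset K$. Moreover,
\begin{equation}\label{far}
|\partial v|\ge n^2/8\quad\text{if }r\ge2 .
\end{equation}

An antichain in $Q\setminus P_b$ is \emph{dilute} if its elements have
nonempty shadows and all its clusters are small. A \emph{polymer} is a dilute
antichain with exactly one cluster. A dilute antichain splits into polymers,
and its weight is the product of theirs. We shall use the standard fact that a
graph with degrees at most $d$ has at most $(ed)^a$ connected sets of size $a$
through a given vertex.

\begin{lemma}\label{polymer}
A polymer $\gamma$ satisfies $|\gamma|=O(|\partial\gamma|/n)$. For
$S\in\Omega$ and $g\ge n/3$, the polymers with $S\in\partial\gamma$ and
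$|\partial\gamma|\ge g$ have total weight at most $2^{-0.9g}$.
\end{lemma}

\begin{proof}
Let $K$ be a nonempty small set, spanning $e(K)$ edges of the Johnson graph.
We claim that $e(K)<10n|K|$. Otherwise $K$ has a nonempty subset of minimum
degree at least $10n$, in which we fix a base point. A set at distance $j$
from the base point has at most $jn$ neighbours which are not at distance
$j+1$, and at most $j^2$ neighbours at distance $j-1$. So the subset has at
least $(6n)^5/(5!)^2>n^4$ members at distance $5$, a contradiction.

We count the $v$ with $\emptyset\ne\partial v\subset K$ and $r(v)=r\le4$. Let
$d_R$ be the number of members of $K$ with ridge $R$, so that
$e(K)=\sum_R\binom{d_R}2$. Suppose that $d(v)=b+r$ and that $R$ is a ridge of
a member of $\partial v$. Then $v$ has at least $(r+1)!$ words extending a
fixed ordering of $R$, and each new letter $i$ satisfies $R\cup\{i\}\in K$.
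Thus, for given $R$,
\begin{equation}\label{ridge}
\text{the number of such $v$ is at most }
\binom{d_R}{r+1}\le n^{r-1}\binom{d_R}2 .
\end{equation}
Each $v$ occurs for at least $cn^{r+1}$ ridges, so there are $O(e(K)/n^2)$ of
them. If $d(v)=b-r$, then $\partial v$ spans at least $cn^{r+1}$ edges, and
each edge lies in at most $n^{r-1}$ such shadows. This gives the same bound,
and the first assertion follows.

Join two elements occurring in polymers if their shadows meet or are joined by
an edge of $\cG$. This graph has degrees $n^{O(1)}$, and polymers are
connected in it. So at most $n^{O(g/n)}=2^{o(g)}$ polymers have
$S\in\partial\gamma$ and $|\partial\gamma|=g$. Now sum over $g$.
\end{proof}

For an antichain $I\subset Q$, put
$h(I)=|\partial(I\setminus P_b)|+\delta_b$. Call $I$ \emph{wild} if
$I\setminus P_b$ has no small cluster. In the tied case, call $I$
\emph{admissible} (for $b$) if $h(I)\le N/n^{20}$. Outside the tied case every
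antichain is admissible.

\begin{proposition}\label{wild}
{\rm(a)} For $x\ge1$, there are at most $2^{N-cx/n^2}$ admissible wild
antichains with $h(I)\ge x$.

{\rm(b)} For $n$ odd, at most $2^{N-N/n^{23}}$ antichains of $P$ are
admissible for neither middle level.
\end{proposition}

\begin{proof}
Write $G=\partial(I\setminus P_b)$ and $z=2^{-\lambda}$. Whenever Proposition
\ref{container} applies, it gives $|G\cap B|=O(\psi t)$. By Lemma
\ref{stable}(a), we then have
\begin{equation}\label{ht}
h(I)\le|H|+|G\cap B|=O(n^2t).
\end{equation}

We begin with (b). Take $Q'=P$. The choice of $B$ does not involve $b$, so we
can choose $b$ with $|B\cap P_{b'}|\le N/2$. By \eqref{ht},
$t\ge cN/n^{22}$. At most $\alpha(C)$ antichains yield a given
$(b,T_1,T_2,T_3)$. So the number in question is at most
$2\cdot2^{N-cN/n^{22}}(1+z)^{3|P|}$. Since $|P|\le(n+1)N$, (b) follows.

For (a), we first confine $I$ to a smaller $Q'$. Let $Y\subset G$ be maximal
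among the subsets whose members are at distance more than $4$ from each other
and from $\Delta$. Let $Y^+$ consist of the sets within distance $4$ of
$Y\cup\Delta$. Then $G\cup\Delta\subset Y^+$ and
$|Y^+|\le n^8(|Y|+\delta_b)$. Put
\[
\cA=\{v\in Q\setminus P_b:\partial v\subset Y^+\},\qquad Q'=P_b\cup\cA .
\]
If $\w$ visits an element of $\cA$, the set underlying $\w_b$ is in $Y^+$.
Each element is visited with probability at least $1/N$, so
$|\cA|\le n|Y^+|$. In the tied case, admissibility gives $|\cA|\le N/2$. Thus
Proposition \ref{container} applies to $I\subset Q'$. The $T_i$ lie in
$\cA\cup(Y^+\cap\Gamma)\cup(P_b\setminus\Gamma)$. This set is determined by
$Y$ and has at most $n^{10}(|Y|+\delta_b)$ elements.

We claim that $|Y|=O(\psi t/n)$. Each $S\in Y$ is interior, so it has at least
$n/3$ neighbours in $G$. The balls of radius $2$ about the members of $Y$ are
disjoint. If $b>3n/4$, then $|G|\le|H|+|G\cap B|=O(\psi t)$, which proves the
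claim. Let $b\le3n/4$. Call a member of $G$ \emph{deep} if it lies in $H$, as
do more than half of its neighbours. By Lemma \ref{stable}(b), all but
$O(\psi t)$ members of $G$ are deep. So all but $O(\psi t/n)$ members $S$ of
$Y$ have at least $n/6$ deep neighbours. Each deep neighbour is adjacent to at
least $cn^2$ members of $H$ at distance $2$ from $S$, and each of the latter
arises at most four times. The ball about $S$ thus contains at least $cn^3$
members of $H$. As $|H|=O(n^2t)$, there are $O(t/n)$ such $S$, proving the
claim.

Let $\cG'$ be the graph joining sets at $\cG$-distance at most $9$. Let $a(Y)$
be the number of $\cG'$-components of $Y$ not joined to $\Delta$ by an edge of
$\cG'$. Send each member of $G$ to a nearest member of $Y\cup\Delta$. The
image of a cluster is $\cG'$-connected. Since $I$ is wild, each cluster has a
neighbour in $\Delta$ or has more than $n^4$ members. So each component
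counted by $a(Y)$ contains the image of a cluster of the second kind, and
$a(Y)\le|G|/n^4=O(t/n^2)$. Together with Proposition \ref{container} and
\eqref{ht}, these estimates give
\[
\log_2\alpha(C)+\lambda\Bigl(|Y|+\sum_i|T_i|\Bigr)+2n\,a(Y)
\le N-\frac t2\le N-\frac{c\max(x,\delta_b)}{n^2}.
\]
The set $C$ is determined by $(Y,T_1,T_2,T_3)$. Hence the number of antichains
in question is at most
\[
2^{N-c\max(x,\delta_b)/n^2}\sum_Y z^{|Y|}\,4^{-n\,a(Y)}\,
(1+z)^{3n^{10}(|Y|+\delta_b)} .
\]
We have $(1+z)^{3n^{10}}\le2$, and the sum of $(2z)^{|K|}$ over the
$\cG'$-connected sets $K$ through a given vertex is at most $zn^{O(1)}$.
Splitting $Y$ into its components, the last sum is therefore at most
$\exp\bigl(zn^{O(1)}(\delta_b+4^{-n}N)\bigr)$. Since $zn^{O(1)}=o(n^{-2})$,
(a) follows.
\end{proof}

Let $\omega_b$ be the number of all admissible wild antichains. If
$\delta_b=0$, every $\w$ visits a member of $\Gamma_b$, so all shadows are
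nonempty. A wild antichain then either lies in $P_b$ or has $h(I)>n^4$. Thus
\begin{equation}\label{omega}
\omega_b\le
\begin{cases}
2^{N-c/n^2}&\text{if }\delta_b>0,\\
2^N(1+2^{-cn^2})&\text{if }\delta_b=0.
\end{cases}
\end{equation}

\begin{proposition}\label{strict}
If $n$ is large and $\delta_{n-1}>0$, then $\alpha(P)<M(n)$.
\end{proposition}

\begin{proof}
\emph{Case 1: $\delta_{\lceil n/2\rceil}>0$.} We work in situation (I). Given
an admissible antichain $I$, write $I\setminus P_b=J_0\sqcup J_1$, where $J_0$
consists of the elements whose shadows meet small clusters. Then $J_0$ is
dilute, $J_1$ is admissible and wild, and their shadows are disjoint. The set
$I\cap P_b$ consists of elements which lie outside $\partial J_0$ and are
comparable with nothing in $J_1$. So there are at most $\Xi_P\,\omega_b$
admissible antichains, where $\Xi_P$ is the total weight of the dilute
antichains of $P$.

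Everything above applies in particular to the Boolean lattice, for which $\cG$
is the Johnson graph. For a family $\cF$ of sets of sizes $b\pm1$, let
$\Xi(\cF)$ be the total weight of the dilute antichains of the Boolean lattice
contained in $\cF$. Let $\Xi\ge1$ be its value for the family of all such
sets. We claim that
\begin{equation}\label{xi}
\Xi_P\le(1+2^{-n})\,\Xi .
\end{equation}

Call an element $v$ occurring in a polymer of $P$ \emph{standard} if $r(v)=1$
and $\partial v$ is the Boolean shadow of a set of size $d(v)$. By
(\ref{shadow}), those of level $b-1$ are standard. By \eqref{ridge} with
$d_R=2$, distinct standard elements give distinct sets. Let $\cF$ be the
family of these sets. If two of them are comparable, so are the corresponding
elements, through a member of both shadows. So dilute antichains of standard
elements give distinct dilute antichains in $\cF$, with the same weights.

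Let $v$ be of level $b+1$ and not standard. Each ridge of a member of
$\partial v$ lies in at least two members. A clique of the Johnson graph with
this property consists of all $b$-subsets of a $(b+1)$-set. So $\partial v$
has two non-adjacent members. Each has at least $b$ neighbours in
$\partial v$, with at most four in common, whence $|\partial v|\ge2b-2$. Let
$a$ be the number of these $v$. By Lemma \ref{polymer} and \eqref{far},
\[
\Xi_P\le\Xi(\cF)\exp\bigl(a\,2^{-1.7b}+2^{-n^2/10}\bigr).
\]

On the other hand, $|P_{b+1}|\le\binom n{b+1}$, so $\cF$ omits at least $a$
sets of size $b+1$. Adjoining an omitted set $U$ to any family $\cF'$
multiplies $\Xi(\cF')$ by at least $1+2^{-b-2}$. Indeed, by Lemma
\ref{polymer}, the dilute antichains in $\cF'$ having a polymer whose shadow
comes within distance $1$ of $\partial U$ have total weight at most
$n^32^{-0.3n}\,\Xi(\cF')\le\Xi(\cF')/2$. To each of the others we can adjoin
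$U$, which multiplies its weight by $2^{-b-1}$. Hence
$\Xi\ge(1+2^{-b-2})^a\,\Xi(\cF)$, and \eqref{xi} follows.

Now $2^N\Xi$ counts the Boolean antichains in levels $b-1,b,b+1$ whose part
outside level $b$ is dilute. For $n$ even, \eqref{omega} and \eqref{xi} give
\[
\alpha(P)\le(1+2^{-n})\,2^{-c/n^2}M(n)<M(n).
\]
For $n$ odd, $\Xi$ is the same for both middle levels, by complementation. A
Boolean antichain counted for both levels has $O(N/n)$ elements, by Lemma
\ref{polymer}. There are at most $2^{N/2}$ such antichains. So, by Proposition
\ref{wild}(b), \eqref{omega} and \eqref{xi},
\begin{align*}
\alpha(P)&\le(1+2^{-n})\bigl(2^{-c/n^2}+1+2^{-cn^2}\bigr)2^N\Xi
 +2^{N-N/n^{23}}\\
&<2\cdot2^N\Xi-2^{N/2}\le M(n).
\end{align*}

\emph{Case 2: $\delta_{\lceil n/2\rceil}=0$.} Let $b<n$ be maximal with
$\delta_b=0$. We are in situation (II), and $\delta_{b+1}>0$. Let $m$ be the
number of down-sets in the poset of all sets of size at most $b+1$. Let $m^*$
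be the number of those containing a given $(b+1)$-set; by symmetry it does not
depend on the set.

We have $|P_{b+1}|<\binom n{b+1}$, since equality would force $\mu=1$ on
$P_{b+1}$, and hence $\delta_{b+1}=0$. So the injection $W\mapsto U(W)$ of
Proposition \ref{match} misses some $(b+1)$-set. Replacing each $W\in P_{b+1}$
by $U(W)$ maps the down-sets of $P$ lying in levels $\le b+1$ injectively to
Boolean down-sets. Their number is therefore at most $m-m^*$. As $m\le M(n)$,
it suffices to show that fewer than $m^*$ down-sets of $P$ have an element of
level $\ge b+2$.

For a down-set $K$ of $P\setminus Q$, let $Q_K$ be the set of $v\in Q$ such
that all elements of $P\setminus Q$ below $v$ lie in $K$. Let $Q^1_K$ be its
part in levels $b$ and $b+1$. Exactly $\alpha(Q_K)$ down-sets of $P$ meet
$P\setminus Q$ in $K$. Since $Q_K$ is a down-set of $Q$,
\[
\alpha(Q_K)=2^{|Q_K\cap P_b|}\sum_J2^{-|\partial J|},
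\]
the sum being over the antichains $J\subset Q_K\setminus P_b$. The same
formula holds for $Q_K^1$. Split $J$ into three parts with disjoint shadows:
its polymers contained in $P_{b+1}$, its other polymers, and the wild
remainder. By \eqref{far}, Lemma \ref{polymer} and \eqref{omega},
\[
\alpha(Q_K)\le\alpha(Q^1_K)\,\exp\bigl(2^{-n^2/10}\bigr)\,2^{-N}\omega_b
\le(1+2^{-cn^2})\,\alpha(Q^1_K).
\]
So the number to be bounded is at most $2^{-cn^2}\sum_K\alpha(Q^1_K)$, where
$K$ runs over the down-sets with $Q_K\ne Q^1_K$.

By Proposition \ref{match}, each such $K$ contains all subsets of size $<b$ of
some $(b+1)$-set $U$. By the injection above, $\sum_K\alpha(Q^1_K)$ is at most
the number of Boolean down-sets in levels $\le b+1$ with this property. For a
fixed $U$ there are at most $2^{b+2}m^*$ of them, as one sees by adjoining $U$
and its $b+1$ subsets of size $b$. The number to be bounded is thus at most
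$2^{-cn^2}4^nm^*<m^*$.
\end{proof}

\para{Proof of Theorem 1.1}
Let $R$ be $\cO_{X,x}$ in case (a). In case (b), let $R$ be the localization
of the section ring $\mathcal S$ at $\mathcal S_+$. Here $\mathcal S_0=k$,
since $X$ is connected and reduced, and $\sigma$ induces a splitting of
$\mathcal S$ (cf.\ [BK, Lemma 1.1.14]). In both cases $R$ is a quotient of a
regular local ring $A$ of dimension $n$. Let $\cL$ consist of $0$ and the
preimages of the compatibly-split ideals of $R$. It is finite by [KM], and it
satisfies the other conditions of (\ref{setup}) by [BK, Proposition 1.2.1].
By (\ref{coord}) and Proposition \ref{strict}, $|\cL|\le M(n)$, with equality
exactly when $\cL$ consists of the squarefree monomial ideals in a regular
system of parameters $x_1,\dots,x_n$. If $R\ne A$, the ideal $0$ is not one of
the preimages. This proves (a), and the same statement for the ring $R$ of
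case (b).

In case (b), a compatibly-split subscheme $Y$ gives the compatible homogeneous
ideal $\bigoplus_mH^0(X,\mathcal I_Y\otimes L^m)$, whose localization
determines $Y$. The ideal $\mathcal S_+$ is also compatible, and it is not of
this form. This gives the bound $M(n)-1$. If equality holds, then $R=A$ and
every $(x_j)$ is the localization of a homogeneous ideal. By the graded
Nakayama lemma we may take the $x_j$ homogeneous, and then
$\mathcal S=k[x_1,\dots,x_n]$. For all large $m$, some section of $L^m$ is
nonzero at the $j$-th coordinate point, so $\deg x_j=1$. Thus
$(X,L)\simeq(\mathbb P^{n-1},\cO(1))$, with the stated subschemes. The
converse is clear. \hfill$\square$

\begin{remark}
The proof of Proposition \ref{words} develops the localization argument by
which Schwede and Tucker [ST] bound the number of $d$-dimensional compatible
primes by $\binom nd$. As in their work, only the conditions of (\ref{setup})
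are used. So, for $n\ge n_0$, the bound $M(n)$ also holds for the unions of
log canonical centers through a point of embedding dimension $n$ in their
characteristic zero setting.

The use of a random chain goes back to Lubell [L]. The last step of
Proposition \ref{container} is the algorithm of Kleitman and Winston [KW]; see
[BTW] and [NSS] for its use in counting antichains. Approximating a defect in
stages, and treating small defects separately, is the method of Sapozhenko's
proof [Sa] of Korshunov's asymptotic formula [Ko] for $M(n)$. See [JMP] for
the formulation by polymers.
\end{remark}

\begin{remark}
For a splitting of affine space given by $f^{p-1}$, where $f$ has initial term
$x_1\cdots x_n$, Knutson [Kn] degenerates the compatible ideals to squarefree
monomial ideals. One might hope to remove the restriction $n\ge n_0$ by always
embedding the lattice of compatible subschemes in that of simplicial complexes
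on $n$ vertices, preserving dimensions. This is not possible.

In $\mathbb P^5$, with coordinates $a_i,b_i$ ($i\in\mathbb Z/3$), let $X$ be
the union of the Segre threefold $\{a_ib_j=a_jb_i\}$ and the three lines
joining the coordinate points $a_i$ and $b_{i+1}$. The minor
$a_ib_{i+1}-a_{i+1}b_i$ vanishes on every component except the $i$-th line. So
the coordinate ring of $X$ is obtained by gluing those of its components, and
their monomial splittings glue. An embedding as above would send the six
coordinate points to the six vertices, and the lines to three disjoint edges.
Any four vertices contain one of these edges, whereas the threefold meets each
line in only two points.
\end{remark}

\end{document}
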